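\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\NN}{{\cal N}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\p}{\partial}

\begin{document}

\title{Tau Function and Virasoro Covariance\\ of the Seiberg-Witten Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isomonodromy problem defined by the Seiberg-Witten curves of the $SU(N)$ gauge theories, for every $N$, every $N_f<2N$ and generic quark masses. The Picard-Fuchs equations are brought to Schlesinger form, and their tau function is obtained in closed form: it is a definite power of the dynamical scale times the 24th root of a product of Hessians, which vanishes at the Argyres-Douglas points. The formula extends to the scale-invariant hyperelliptic curves and their relevant deformations. For $SU(2)$ with $N_f\le4$, we construct an action of the Virasoro vector fields on the couplings. We prove that the periods, multiplied by ${\rm Res}(g_2,g_3)^{1/24}$, obey the null-vector equation and the projective Ward identities of a $c=1$ conformal block, with all the singularities in general position. For $N_f\ge1$, no other central charge is possible.
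\end{abstract}

\section{Introduction}

The Seiberg-Witten solution \cite{sw} describes the low-energy physics of a gauge theory with two supersymmetries by the periods of a family of curves. These are multivalued functions of the modulus $u$, with integer monodromies around the points $u_1,\dots,u_n$ where a charged particle is massless. A change of the couplings moves the $u_i$ but cannot alter an integer matrix, so the periods solve an isomonodromy problem. The chiral correlators of two-dimensional conformal field theory \cite{bpz} have the same property. One may therefore ask whether the periods are such correlators, with the $u$-plane as the world-sheet.

This question was raised by Cappelli, Valtancoli and Vergnano \cite{cvv}. They showed that the $SU(2)$ theory with $N_f=1$ gives an algebraic solution of the Painlev\'e VI equation. They also matched the periods with blocks of logarithmic models in the cases with only three singular points, infinity included. For generic masses they found no such representation, and argued that it is prevented by a lack of $SL(2,{\bf C})$ covariance. They left open the existence of an infinite-dimensional covariance, and observed that the twist-field representation of Ref.~\cite{smj} remained formal.

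Much of the general framework has been clarified since then. The algebraic isomonodromic deformations coming from elliptic surfaces, and from pull-backs of hypergeometric equations, were studied and classified in Refs.~\cite{doran,diarra}. Suleimanov and Novikov \cite{nov} found that any $2\times2$ Schlesinger system yields a solution of the $c=1$ null-vector equation, and Refs.~\cite{gil} expanded the tau function in $c=1$ blocks for generic monodromy. These theorems involve the tau function \cite{jmu}, namely the correlator of the twist fields, which is in general transcendental. For higher rank, the massive Picard-Fuchs equations can be derived algorithmically \cite{pf}, but to our knowledge their tau function has not been computed.\footnote{Two other relations should be distinguished from the present one. In Ref.~\cite{flohr} the periods are $c=-2$ correlators of fields placed at the branch points of the curve, in the $x$-plane. In the Painlev\'e/gauge correspondence \cite{bonelli} the linear system also lives on an auxiliary curve, rather than on the moduli space.}

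The closest explicit results concern Frobenius manifolds. For the simple singularities and the Hurwitz spaces, the tau function is expressed by a product of Hessians at the critical points \cite{hert,kk}. These formulae cover the curve $y^2=P(x)-u$, and we expect that they can be adapted to the $SU(2)$ curves, which can be written linearly in $u$. We borrow from Refs.~\cite{hert} the idea of comparing the tau function with the Hessians and removing the difference by a scaling argument. Our proof does not need a Frobenius structure, and allows a non-linear dependence on $u$.

In this paper, we consider the curves of the $SU(N)$ theories \cite{curves},
\begin{equation}
y^2=f(x,u)=\big(P(x)-u\big)^2-q\prod_{k=1}^{N_f}(x+m_k)\ ,
\label{sqcd}
\end{equation}
where $P$ is monic of degree $N\ge 2$, and $q\propto\Lambda^{2N-N_f}$ for $N_f<2N$. The highest Casimir $u$ is the variable of the linear problem. The coefficients of $P$, the masses and $q$ are the deformation parameters.

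In Section 2, we bring the Picard-Fuchs equations to Schlesinger form by a polynomial gauge transformation. In Section 3, we prove that their tau function is, for all $N$ and $N_f<2N$,
\begin{equation}
\tau^{24}={\rm const}\cdot q^{\,2N-2}\ \HH\ ,\qquad
\HH=\prod_{i=1}^{n}f_{xx}(x_i,u_i)\ ,
\label{main}
\end{equation}
where $x_i$ is the double root of $f$ at $u=u_i$. For $q\neq0$, $\HH$ vanishes exactly when $f$ has a root of multiplicity at least three for some $u$, as at the Argyres-Douglas points. We also prove that $\tau^{24}={\rm const}\cdot\HH$ for the relevant deformations of any scale-invariant hyperelliptic curve, in the sense of Section 2.1. This class includes $N_f=2N$ at fixed coupling and the $E_6$, $E_7$, $E_8$ theories \cite{scft}.

In Section 4, we return to $SU(2)$, with $0\le N_f\le4$, and answer the questions of Ref.~\cite{cvv}. We write the Virasoro vector fields explicitly on the Weierstrass coefficients $g_2(u)$, $g_3(u)$. If $R$ is the resultant of these two polynomials, we show that
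\begin{equation}
F(z;u_1,\dots,u_n)=R^{1/24}\oint\frac{dx}{y}\,\Big|_{u=z}
\qquad{\rm obeys}\qquad
\frac{\p^2F}{\p z^2}=\sum_{i=1}^n\frac1{z-u_i}\frac{\p F}{\p u_i}\ ,
\label{block}
\end{equation}
and is $SL(2,{\bf C})$ covariant. Thus the periods $(da_D/du,da/du)$ are $c=1$ conformal blocks for generic masses, up to a factor independent of $u$. Here a conformal block means a solution of the null-vector equation and of the projective Ward identities; we do not attempt an operator construction. We then prove that, for $N_f\ge1$, the central charge, the dimensions and the prefactor are all unique. Two genericity statements are proved in Appendix A.

Two limits of these results should be noted. For $N\ge3$ the couplings are too few to move the $u_i$ independently, so Eq.~(\ref{main}) gives $\tau$ on the physical subvariety of the configuration space. For $N_f=2N$, the dependence on the marginal coupling is obtained only for $N=2$, through Eq.~(\ref{block}).

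\section{The Schlesinger Form of the Picard-Fuchs Equations}

\subsection{The Curves}

Let $f(x,u;s)$ be a polynomial, monic of degree $M\ge3$ in $x$, which depends on parameters $s=(s_1,s_2,\dots)$. We take it to be homogeneous for positive weights
\begin{equation}
[u]=1\ ,\qquad [x]=\rho\ ,\qquad [s_k]=w_k\ .
\end{equation}
We assume that its discriminant $\Delta(u;s)$ has simple zeros $u_1,\dots,u_n$ for generic $s$. Then $f(x,u_i;s)$ has a single multiple root $x_i$, and $f_uf_{xx}\ne0$ at $(x_i,u_i)$. We treat two classes:
\begin{itemize}
\item[(a)] {\it Deformed scale-invariant curves}: $f(x,1;0)$ has simple roots.
\item[(b)] {\it Asymptotically free theories}: the curves (\ref{sqcd}) with $N_f<2N$. Here $M=2N$, $\rho=1/N$, and $s$ consists of the coefficients of $P$, the masses and $q$, with $[q]=2-N_f/N$. We write $V=P-u$.
\end{itemize}
The curve (\ref{sqcd}) with $N_f=2N$ and fixed $q\ne0,1$ belongs to class (a), after division by $1-q$. The assumption on $\Delta$ is verified for all the curves (\ref{sqcd}) in Appendix A.

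\subsection{The Connection and Its Residues}

The differentials $r(x)\,dx/y$, with $\deg r\le M-2$, represent the first cohomology of the affine curve, which has dimension $M-1$. A cycle defines the linear form $\Pi(r)=\oint r\,dx/y$, which we regard as a row vector. Under a variation of $f$, it satisfies
\begin{equation}
d\Pi=\Pi\,\A\ ,\qquad d\A+\A\wedge\A=0\ .
\end{equation}

Let us compute $\A$. For a root $e$ of $f$, put $f=(x-e)f_e$. One checks that
\begin{equation}
2\,\p_x\frac{y}{x-e}=\frac1y\left(\varphi_e(x)-\frac{f_x(e)}{x-e}\right),\qquad
\varphi_e=\p_xf_e-\frac{f_e(x)-f_e(e)}{x-e}\ .
\end{equation}
Since $d(1/y)=(2y)^{-1}\sum_e de/(x-e)$, it follows that
\begin{equation}
\A\,r=\frac12\sum_e\left[\frac{r(x)-r(e)}{x-e}+\frac{r(e)}{f_x(e)}\,\varphi_e(x)\right]de\ .
\label{gm}
\end{equation}
This is symmetric in the roots. It is therefore rational in the coefficients of $f$, and holomorphic where the roots are simple.

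Next, let two roots $e_\pm=x_0\pm\epsilon$ approach each other, so that $f=((x-x_0)^2-\epsilon^2)\,h(x)$ with $h(x_0)\ne0$. The quantities $x_0$, $\epsilon^2$ and $h$ are holomorphic in the coefficients of $f$, and $f_x(e_\pm)=\pm2\epsilon\,h(e_\pm)$. The first term of (\ref{gm}), summed over the pair, is holomorphic. With $\chi_\pm=r(e_\pm)\varphi_{e_\pm}/h(e_\pm)$, the second term gives
\begin{equation}
\frac{\chi_+-\chi_-}{4\epsilon}\,dx_0+\frac{\chi_++\chi_-}{8}\,d\log\epsilon^2\ .
\label{pair}
\end{equation}
Both coefficients are even in $\epsilon$ and holomorphic. At $\epsilon=0$ we have $\varphi_e=(x-x_0)h'(x)$. Hence each double root produces a logarithmic pole along $\epsilon^2=0$, with residue
\begin{equation}
r\ \longmapsto\ \ell(r)\,\xi\ ,\qquad
\xi=(x-x_0)\,h'(x)\ ,\qquad \ell(r)=\frac{r(x_0)}{2f_{xx}(x_0)}\ .
\label{res}
\end{equation}
This operator has rank one and is nilpotent, because $\ell(\xi)=0$. Near a simple zero of $\Delta$, $\epsilon^2$ is $u-u_i$ times a non-vanishing function; we denote the corresponding data by $\xi_i,\ell_i$.

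\subsection{The Normal Form at Infinity}

We use the basis $r_j=x^{j-1}$, $j=1,\dots,M-1$, in class (a). In class (b) we use $r_j=x^{j-1}$ for $j\le N$, and $r_{N+j}=x^{j-1}V$ for $j<N$. In both cases the periods of $r_j$ have weight
\begin{equation}
\alpha_j=(j-M/2)\,\rho\ ,\qquad \Theta\equiv{\rm diag}(\alpha_1,\dots,\alpha_{M-1})\ .
\end{equation}
Let $\tilde\A$ be the connection at $u=1$, evaluated at $\tilde s_k=u^{-w_k}s_k$. Homogeneity gives
\begin{equation}
\A=\Theta\,\frac{du}u+u^{-\Theta}\,\tilde\A\,u^{\Theta}\ .
\label{resc}
\end{equation}
The expansion at large $u$ is thus the expansion of $\tilde\A$ at $\tilde s=0$. In class (a), $\tilde\A$ is holomorphic there. Moreover $\Delta(1;0)\neq0$, so that $n=[\Delta]=M(M-1)\rho$.

In class (b), $f(x,1;0)=(x^N-1)^2$ has $N$ double roots $\zeta$. Near each of them, $V/\prod_k(x+\tilde m_k)^{1/2}$ is a local coordinate, which takes the values $\pm\tilde q^{1/2}$ at the two roots of $f$. Therefore $\epsilon^2$ is $\tilde q$ times a non-vanishing holomorphic function. This gives $n=[\Delta]-N[q]=2N-2+N_f$. By (\ref{pair}), it also gives
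\begin{equation}
\tilde\A=\NN(\tilde s)\,d\log\tilde q+{\rm holomorphic}\ ,
\end{equation}
where $\NN(\tilde s)$ is holomorphic, and $\NN\equiv\NN(0)$ is the sum of $N$ residues (\ref{res}). Each of these annihilates the multiples of $V$. Its image is a multiple of $V$, since $h=(V/(x-\zeta))^2$ implies $\xi=2V\p_x(V/(x-\zeta))$. Thus $\NN_{ba}\ne0$ requires $a\le N<b$. The accompanying factor $u^{\alpha_a-\alpha_b}$ in (\ref{resc}) is single-valued and has exponent strictly between $-2$ and $0$, so it equals $1/u$.

We call {\it order} of a term its weight in $s$ and $ds$, with $dq/q$ having order zero. We have shown that $\A$ is a Laurent series in $1/u$, whose coefficients are polynomial in $s$ and linear in $du$, $ds$, $dq/q$, and that
\begin{equation}
\A=\Theta\,\frac{du}{u}+\frac{\NN}{u}\left(\frac{dq}q-[q]\frac{du}u\right)+\mbox{terms of positive order}\ .
\label{lead}
\end{equation}
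In class (a), all the terms with $\NN$ or $dq/q$ are absent.

Write $\A=\A_u\,du+\A_s$. We now remove the part of $\A_u$ which is polynomial in $u$. Let $w$ be the lowest order occurring in that part; it is positive by (\ref{lead}). Let $Ku^l$ be the term of order $w$ with the largest $l\ge0$. By homogeneity, $K_{ba}\ne0$ only if $\alpha_a-\alpha_b=w+l+1$, that is,
\begin{equation}
[\Theta,K]=-(w+l+1)\,K\ .
\end{equation}
Perform the transformation $\A\to G^{-1}\A G+G^{-1}dG$, with $G=1+Ku^{l+1}/w$. The orders below $w$ are unchanged. At order $w$, $\A_u$ changes by
\begin{equation}
\frac1w\big([\Theta,K]+(l+1)K\big)u^l+O(u^{l-1})=-Ku^l+O(u^{l-1})\ .
\end{equation}
Only finitely many pairs $(w,l)$ are allowed by homogeneity, so the iteration ends with $\A_u=A_\infty/u+O(u^{-2})$. Each step is homogeneous, unipotent and polynomial in $(u,s)$. The matrix $A_\infty-\Theta$ has positive order, so $A_\infty$ is triangular with diagonal $\Theta$.

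The new $\A_s$ is bounded at infinity. Indeed, suppose that its leading term is $C_lu^l$ with $l\ge1$. The flatness condition $\p_u\A_s-d_s\A_u+[\A_u,\A_s]=0$ gives $lC_l+[A_\infty,C_l]=0$. The part of $C_l$ of lowest order $w$ is an eigenvector of $l+[\Theta,\cdot\,]$ with eigenvalue $-w$. Since $w>0$ by (\ref{lead}), it must vanish, which is a contradiction.

Subtracting the poles at the $u_i$ and using Liouville's theorem, we obtain
\begin{equation}
\A=\sum_{i=1}^nA_i\,d\log(u-u_i)+C\ ,\qquad \sum_iA_i=A_\infty\ .
\label{schl}
\end{equation}
The form $C$ is independent of $u$; it is polynomial in $s$, and linear in $ds$ and $dq/q$. The flatness of (\ref{schl}) gives $dC+C\wedge C=0$ and
\begin{equation}
dA_i+[B_i,A_i]=0\ ,\qquad B_i=C+\sum_{j\ne i}A_j\,d\log(u_i-u_j)\ .
\label{seq}
\end{equation}
Locally, $C$ can be removed by a $u$-independent gauge transformation, and (\ref{seq}) become the Schlesinger equations.\footnote{For the curves (\ref{sqcd}), the system has rank $2N-1$, because it includes a differential with residues at $x=\infty$. The corresponding period vector is polynomial in $u$. Since all $|\alpha_j|<1$, it is constant in $u$ and annihilates every $A_i$. The traces $\tr(A_iA_j)$ are thus those of the physical subsystem of rank $2N-2$.}

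\section{The Tau Function}

The tau function of the system (\ref{schl}) is defined by
\begin{equation}
d\log\tau=\sum_{i<j}\tr(A_iA_j)\,d\log(u_i-u_j)\ .
\label{tau}
\end{equation}
The right-hand side is closed by virtue of the Schlesinger equations \cite{jmu}. We shall integrate it without computing the individual traces.

\subsection{Derivation of the Closed Formula}

Let $G(u;s)$ now denote the total gauge transformation from the monomial basis to that of (\ref{schl}). It is polynomial, and so is its inverse. We have $A_i=\hat\xi_i\otimes\hat\ell_i$, with $\hat\xi_i=G^{-1}\xi_i$ and $\hat\ell_i=\ell_iG$, where $G$ is taken at $u=u_i$. Equation (\ref{seq}) reads
\begin{equation}
(d\hat\xi_i+B_i\hat\xi_i)\otimes\hat\ell_i+\hat\xi_i\otimes(d\hat\ell_i-\hat\ell_iB_i)=0\ .
\end{equation}
Thus $d\hat\xi_i+B_i\hat\xi_i$ is proportional to $\hat\xi_i$, and is annihilated by $\hat\ell_i$. This gives $\tr(A_iB_i)=-\hat\ell_i(d\hat\xi_i)$. Summing over $i$, we find
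\begin{equation}
2\,d\log\tau+\tr(A_\infty C)=-\sum_i\ell_i(d\xi_i)+\sum_i\ell_i(dG\,G^{-1}\xi_i)\ .
\label{action}
\end{equation}
This is a form of the known relation between the tau function and the classical action \cite{ip}.

The first sum can be evaluated at once. In $d\xi_i=-h'(x)\,dx_i+(x-x_i)\,dh'(x)$, the second term vanishes at $x=x_i$. Since $h'(x_i)=f_{xxx}/6$, Eq.~(\ref{res}) gives
\begin{equation}
-\ell_i(d\xi_i)=\frac1{12}\,\frac{f_{xxx}}{f_{xx}}\,dx_i\ ,
\label{key}
\end{equation}
with the derivatives of $f$ taken at $(x_i,u_i)$. At this point $f=f_x=0$, so that $du_i=-d_sf/f_u$, and
\begin{equation}
\frac{f_{xxx}}{f_{xx}}\,dx_i=d\log f_{xx}(x_i,u_i)-\frac{f_u\,d_sf_{xx}-f_{xxu}\,d_sf}{f_uf_{xx}}\ .
\end{equation}
The terms of the second sum in (\ref{action}) have the same denominator $f_uf_{xx}$. Indeed, $dG=d_sG-G_u\,d_sf/f_u$, the form $\ell_i$ contains one factor $1/f_{xx}$, and the coefficients of $\xi_i$ are polynomial in $(x_i,u_i,s)$. We conclude that
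\begin{equation}
\theta\equiv d\log\tau-\frac1{24}\,d\log\HH
=-\frac12\,\tr(A_\infty C)+\sum_i\frac{\phi(x_i,u_i;s)}{f_uf_{xx}}\ ,
\label{theta}
\end{equation}
where $\phi$ is linear in $ds$, with polynomial coefficients.

The single terms of this sum diverge at the Argyres-Douglas points, but the sum does not. To see this, consider the rational function of $u$,
\begin{equation}
S(u)=\sum_{e:\,f(e,u)=0}\frac{\phi(e,u;s)}{f_x(e,u)^2}\ .
\end{equation}
Near $u_i$, the two colliding roots have $f_x(e_\pm)^2\simeq-2f_uf_{xx}\,(u-u_i)$. Hence $S$ has simple poles with residues $-\phi/(f_uf_{xx})$, and
\begin{equation}
\sum_i\frac{\phi(x_i,u_i;s)}{f_uf_{xx}}={\rm Res}_{u=\infty}\,S(u)\,du\ .
\label{resinf}
\end{equation}
We evaluate this residue by rescaling as in Section 2.3, for each monomial in $x,u$ separately. In class (a), the rescaled sum over the roots is holomorphic at $\tilde s=0$. In class (b), it becomes holomorphic after multiplication by $\tilde q$, because $f_x(e_\pm)^2=4\epsilon^2h(e_\pm)^2$. The residue selects a part of fixed weight in the Taylor series, which is a polynomial in $s$.

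Therefore $\theta$ is a polynomial one-form in class (a), and $q\theta$ is a polynomial one-form in class (b). On the other hand, $\theta$ has weight zero by its definition. All the $w_k$ are positive, so in class (a) we have $\theta=0$, namely
\begin{equation}
\tau^{24}={\rm const}\cdot\HH\ .
\label{maina}
\end{equation}

In class (b), write $\theta=(\kappa\,dq+\beta)/q$, where $\kappa$ and $\beta$ are polynomial and $\beta$ does not contain $dq$. The double pole in $d\theta=0$ shows that $\beta$ is divisible by $q$. The weights then force $\beta=0$ and $\kappa={\rm const}$. To find $\kappa$, we contract $\theta$ with the generator of scalings. Since $\tr A_i^2=0$, Eq.~(\ref{tau}) gives
\begin{equation}
[\tau]=\frac12\,\tr A_\infty^2=\frac12\sum_j\alpha_j^2=\frac{M(M-1)(M-2)}{24}\,\rho^2\ .
\label{weight}
\end{equation}
Using $[\HH]=n(M-2)\rho$ and $n=2N-2+N_f$, we obtain
\begin{equation}
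\kappa\,\frac{2N-N_f}{N}=\frac{(N-1)(2N-1)}{6N}-\frac{(N-1)(2N-2+N_f)}{12N}\ ,
\end{equation}
that is, $\kappa=(N-1)/12$ for every $N_f$. This completes the proof of Eq.~(\ref{main}).

\subsection{Examples and Checks}

In class (a), Eq.~(\ref{weight}) was not used, and it tests the exponent $1/24$. Indeed, $n=M(M-1)\rho$ gives $[\HH]=24\,[\tau]$ for all $M$ and $\rho$.

The weight $[\tau]$ governs the fusing of all the singularities into one superconformal point. For $M=3$ it equals $\rho^2/4$. The undeformed curves $f=x^3+u$, $x^3+xu$, $x^3+u^2$ give $1/36$, $1/16$, $1/9$, which are the squares of the critical exponents found in Ref.~\cite{cvv}. The $E_6,E_7,E_8$ curves $f=x^3+u^4$, $x^3+xu^3$, $x^3+u^5$ give $4/9$, $9/16$, $25/36$.

In the pure $SU(N)$ theory, each zero of $P'$ occurs twice among the $x_i$, with $V=\pm\sqrt q$ and $f_{xx}=2VP''$. Hence
\begin{equation}
\tau={\rm const}\cdot q^{(N-1)/8}\,\big({\rm disc}\,P'\big)^{1/12}\ .
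\end{equation}
For $N=2$ this is $(u_1-u_2)^{1/4}$, as required by (\ref{tau}) with $\tr(A_1A_2)=1/4$.

\section{Virasoro Covariance and Conformal Blocks}

We now take $N=2$ and $0\le N_f\le4$, so that $n=N_f+2$. A shift of $x$ gives $P=x^2+p$. The parameters are $p$ (the origin of $u$), the masses and $q$, which is now free to vary also for $N_f=4$. The periods $\omega=\oint dx/y$, which are proportional to $da/du$ and $da_D/du$, are those of the Weierstrass curve
\begin{equation}
y^2=4x^3-g_2(u)\,x-g_3(u)\ ,\qquad \Delta=g_2^3-27g_3^2\ .
\end{equation}
Here $g_2,g_3$ are the two invariants of the quartic (\ref{sqcd}). For generic couplings they have degrees $2$ and $3$ in $u$, while $\Delta$ has degree $n$.

Under $(g_2,g_3)\to(\lambda^2g_2,\lambda^3g_3)$ we have $R\to\lambda^{12}R$ and $\omega\to\lambda^{-1/2}\omega$. The product $F=R^{1/24}\omega$ is invariant, so we may take $\Delta$ monic. Let ${\cal W}_n$ be the space of pairs $g=(g_2,g_3)$ of degrees $(2,3)$ whose $\Delta$ is monic of degree $n$, with simple zeros. Appendix A shows that the $u_i$ are local coordinates both on the space of generic couplings and on ${\cal W}_n$ near its image. Thus $F$ is locally a function of $z,u_1,\dots,u_n$.

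\subsection{The Virasoro Vector Fields}

On the $(g_2,g_3)$ plane, we use the classical vector fields \cite{fs},
\begin{equation}
E=2g_2\,\p_{g_2}+3g_3\,\p_{g_3}\ ,\qquad D=18g_3\,\p_{g_2}+g_2^2\,\p_{g_3}\ ,
\end{equation}
which satisfy $E\Delta=6\Delta$ and $D\Delta=0$. Direct differentiation gives
\[
D\,\frac1y=\frac{3x}y+\p_x\frac{g_2-6x^2}{y}\ ,\qquad
D\,\frac xy=-\frac{g_2}{4y}-\p_x\frac{g_2x+3g_3}{2y}\ .
\]
Together with homogeneity, this implies
\begin{equation}
E\omega=-\tfrac12\,\omega\ ,\qquad (ED+DE)\,\omega=0\ ,\qquad D^2\omega=-\tfrac34\,g_2\,\omega\ .
\label{ed}
\end{equation}
We decompose the $u$-derivative of $g$ as $\mu E+\nu D$:
\begin{equation}
\begin{aligned}
g_2'&=2\mu g_2+18\nu g_3\ ,\qquad & \mu&=\Delta'/(6\Delta)\ ,\\
g_3'&=3\mu g_3+\nu g_2^2\ , & \nu&=(2g_2g_3'-3g_3g_2')/(2\Delta)\ .
\end{aligned}
\label{munu}
\end{equation}

For each $z\ne u_i$, define a variation $X_z$ of the curve by
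\begin{equation}
\begin{aligned}
X_z\,g_2(u)&=\frac{g_2'(u)-2\mu(z)g_2(u)-18\nu(z)g_3(u)}{u-z}\ ,\\
X_z\,g_3(u)&=\frac{g_3'(u)-3\mu(z)g_3(u)-\nu(z)g_2(u)^2}{u-z}\ .
\end{aligned}
\label{X}
\end{equation}
By (\ref{munu}) the numerators vanish at $u=z$, so these are polynomials of degrees at most $2$ and $3$. Furthermore,
\begin{equation}
X_z\Delta(u)=\frac{\Delta'(u)-6\mu(z)\Delta(u)}{u-z}
\end{equation}
has degree less than $n$. Hence $X_z$ is tangent to ${\cal W}_n$. From $X_zu_i=-X_z\Delta(u_i)/\Delta'(u_i)$, we find
\begin{equation}
X_z=\sum_i\frac1{z-u_i}\frac{\p}{\p u_i}=\sum_{k\ge-1}\frac{L_k}{z^{k+2}}\ ,\qquad
L_k=\sum_iu_i^{k+1}\frac\p{\p u_i}\ .
\label{witt}
\end{equation}
The $L_k$ obey $[L_k,L_l]=(l-k)L_{k+l}$, and the large-$z$ expansion of (\ref{X}) represents them by polynomial vector fields on the coefficients of the curve. The displacement of the singularities by any polynomial reparametrization of $u$ is thus realized by an explicit change of the couplings. This is the infinite-dimensional covariance of the solution; we now derive its Ward identity.

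\subsection{The Ward Identities}

We first act on the period at the point $z$. The limit $u\to z$ of (\ref{X}) is $\mu'E+\nu'D$, so that
\begin{equation}
\p_z\omega=(\mu E+\nu D)\,\omega\ ,\qquad X_z\,\omega=(\mu'E+\nu'D)\,\omega\ .
\label{first}
\end{equation}
Differentiating the first equation and using (\ref{ed}), we obtain
\begin{equation}
(\p_z^2-X_z)\,\omega=T\,\omega\ ,\qquad
T(z)=\frac{\mu^2-3g_2\nu^2}4=\frac{g_2\,g_2'^{\,2}-12\,g_3'^{\,2}}{16\,\Delta}\ .
\label{heat}
\end{equation}

Next we act on the resultant, $R=c_2^3\,g_3(v_1)g_3(v_2)$. Here $c_2,c_3$ are the leading coefficients of $g_2,g_3$, and $v_1,v_2$ are the roots of $g_2$, which may be taken distinct by continuity. With $\mu,\nu$ evaluated at $z$, Eq.~(\ref{X}) gives $X_zc_2=-18\nu c_3$. Including the motion of the root, $X_zv=-X_zg_2(v)/g_2'(v)$, it also gives
\begin{equation}
X_z\log\big[g_3(v)\big]=\frac1{z-v}\left(3\mu-18\nu\,\frac{g_3'(v)}{g_2'(v)}\right).
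\end{equation}
We sum over the two roots by partial fractions:
\[
\sum_v\frac1{z-v}=\frac{g_2'(z)}{g_2(z)}\ ,\qquad
\sum_v\frac{g_3'(v)}{g_2'(v)\,(z-v)}=\frac{g_3'(z)}{g_2(z)}-\frac{3c_3}{c_2}\ .
\]
The last term cancels against the variation of $c_2^3$. Using (\ref{munu}), we are left with
\begin{equation}
X_z\log R=\frac{3\mu g_2'-18\nu g_3'}{g_2}=6\mu^2-18g_2\nu^2=24\,T(z)\ .
\label{anom}
\end{equation}
Equations (\ref{heat}) and (\ref{anom}) imply $(\p_z^2-X_z)F=0$, which is Eq.~(\ref{block}).

It remains to check the projective covariance. Let $\gamma(u)=(Au+B)/(C'u+D')$ be an $SL(2,{\bf C})$ transformation, and put $g_k^\gamma(u)=(C'u+D')^k\,g_k(\gamma u)$, $k=2,3$. The resultant is invariant, the singularities are mapped by $\gamma^{-1}$, and the period is multiplied by $(C'u+D')^{-1/2}$. Therefore
\begin{equation}
F[g^\gamma](z)=\gamma'(z)^{1/4}\,F[g](\gamma z)\ .
\end{equation}
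This is the transformation law of a correlator with dimension $1/4$ at $z$ and dimension $0$ at all the singularities. For $N_f\le3$ these include $u=\infty$, where the binary sextic $\Delta$ has its remaining $4-N_f$ zeros. Covariance holds because the couplings are transformed together with $u$.

The null-vector equation of a level-two degenerate field is \cite{bpz}
\begin{equation}
\left[\p_z^2-t\,X_z-t\sum_i\frac{h_i}{(z-u_i)^2}\right]F=0\ ,\qquad c=13-6t-\frac6t\ ,
\label{bpzt}
\end{equation}
and the field has dimension $(3t-2)/4$. We have found $t=1$ and $h_i=0$. In conclusion,
\begin{equation}
R^{1/24}\left(\frac{da_D}{du},\frac{da}{du}\right)\Big|_{u=z}\ \sim\
\big\langle\,\phi_{1,2}(z)\,{\cal O}(u_1)\cdots{\cal O}(u_n)\,{\cal O}(\infty)\big\rangle_{c=1}\ ,
\end{equation}
with no insertion at infinity for $N_f=4$. The fields ${\cal O}$ have dimension zero, but differ from the identity since $\p F/\p u_i\ne0$.

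For example, the $N_f=1$ curve $y^2=x^3-ux^2+m\Lambda^3x/4-\Lambda^6/64$ gives the five-point block sought in Ref.~\cite{cvv}:
\begin{equation}
F=\Big[\Lambda^9\,(27\Lambda^3-64m^3)\Big]^{1/24}\,\frac{da}{du}\ .
\end{equation}
The three singularities are moved by $m$, $\Lambda$ and the origin of $u$. For $\Lambda^3=8$, the prefactor vanishes at the superconformal mass $m=3/2$ and at its ${\bf Z}_3$ images.

\subsection{Uniqueness of the Central Charge}

Could a different prefactor lead to another conformal theory? Let $N_f\ge1$, and let $\Phi(z;u_i)$ be any function, possibly multivalued, which is analytic and non-zero for $z\ne u_i$. This includes all the power-law prefactors. Suppose that $\Phi\omega_1$ and $\Phi\omega_2$ satisfy (\ref{bpzt}) for two independent periods. Their ratio $\sigma=\omega_2/\omega_1$ then obeys
\begin{equation}
\sigma''+2\left(\frac{\Phi'}\Phi+\frac{\omega_1'}{\omega_1}\right)\sigma'=t\,X_z\sigma\ .
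\end{equation}
By (\ref{heat}), the same equation holds with $\Phi=1$ and $t=1$. Since $E\sigma=0$, Eq.~(\ref{first}) gives $X_z\sigma=(\nu'/\nu)\,\sigma'$. The difference of the two equations is thus
\begin{equation}
2\,\frac{\Phi'}{\Phi}=(t-1)\,\frac{\nu'}\nu\ .
\label{nogo}
\end{equation}

Now $\nu$ vanishes at some point different from the $u_i$. Indeed, by the first of Eqs.~(\ref{munu}), $\nu$ has a simple pole at each $u_i$, and $18\nu g_3/g_2=(2-n/3)/z+O(z^{-2})$ at infinity. For $n\le5$, $\nu$ therefore decays exactly as $z^{-2}$ and has $n-2=N_f$ finite zeros. For $n=6$, its numerator transforms as a non-zero binary cubic under $SL(2,{\bf C})$, so its zeros are finite for generic $u_i$. These are the apparent singularities of the Picard-Fuchs equation.

The left-hand side of (\ref{nogo}) is regular at such a zero. Hence $t=1$, and $\Phi$ is independent of $z$. Equation (\ref{bpzt}) then reduces to
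\[
X_z\log\big(\Phi R^{-1/24}\big)+\sum_i\frac{h_i}{(z-u_i)^2}=0\ .
\]
Its double and simple poles give $h_i=0$ and $\Phi={\rm const}\cdot R^{1/24}$. The representation (\ref{block}) is therefore unique. In particular, the logarithmic models with $c<1$ cannot describe the generic massive periods in this way. For $N_f=0$, $\nu$ has no zeros, which leaves room for the $c=-2$ identification of Ref.~\cite{cvv}.

\subsection{Other Curves of Genus One}

Finally, consider any curve of class (a) with $M=3$, such as those of the mass-deformed $E_6,E_7,E_8$ theories. The transformation $G$, and the one which removes $C$, can be taken upper triangular and unipotent, so the first component of $\Pi$ is still $\oint dx/y$. The Schlesinger equations are completely integrable, and extend $A_i$, $\Pi$ and $\tau$ locally to arbitrary $u_i$.

We can then apply the argument of Ref.~\cite{nov}. With $A=\sum_iA_i/(z-u_i)$ and $X_z$ as in (\ref{witt}), we have $\p_z^2\Pi=\Pi(A'+A^2)$ and $X_z\Pi=\Pi A'$. For traceless $2\times2$ matrices, $A^2$ is the scalar $\frac12\tr A^2$, which equals $X_z\log\tau$ by (\ref{tau}). Thus $(\p_z^2-X_z)(\tau\Pi)=0$. By (\ref{maina}), we conclude that $\HH^{1/24}\oint dx/y$ is the restriction to the physical couplings of a solution of the $c=1$ null-vector equation.

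\appendix
\section{Generic Couplings and Local Coordinates}

{\bf I.} We show that the discriminant of (\ref{sqcd}) generically has simple zeros. Let $Q=q\prod_k(x+m_k)$ have simple roots. At a solution of $f=f_x=0$ we have $V\ne0$, since otherwise $Q=Q'=0$. Thus $f_u=-2V\ne0$. The solutions are the critical points of the function $u=P(x)-V$ on the curve $V^2=Q(x)$, $V\ne0$, where $x$ is a local coordinate.

Replace $P$ by $P+\lambda x$. By Sard's theorem applied to $du/dx$, the critical points are non-degenerate for generic $\lambda$, which means $f_{xx}\ne0$. The critical values satisfy $du_i/d\lambda=x_i$. If two of them coincide on an open set of $\lambda$, the two points have the same $x$ and the same $V=P-u$, and so are equal.

\medskip
{\bf II.} We show that the $u_i$ are local coordinates on the generic $SU(2)$ couplings. These are $p$ and the $N_f+1$ coefficients of $Q$, which are $n$ in number. For $N_f=0$ the claim follows from $u_{1,2}=p\pm\sqrt q$.

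Let $N_f\ge1$ and $Q'(0)\ne0$. The equation $f_x=0$ reads $4x_iV=Q'(x_i)$. Hence $x_i\ne0$ and $x_i$ determines $u_i$, so the $x_i$ are distinct. A variation with all $\delta u_i=0$ satisfies $2V\delta p=\delta Q$ at each $x_i$. The polynomial $Q'\delta p-2x\,\delta Q$, of degree at most $n-1$, then has $n$ roots and vanishes identically. Setting $x=0$ gives $\delta p=0$, and then $\delta Q=0$.

\medskip
{\bf III.} We show the same for ${\cal W}_n$. A tangent vector with all $\delta u_i=0$ has $\delta\Delta=0$. It is therefore of the form $\delta g_2=18\,b\,g_3$, $\delta g_3=b\,g_2^2$, with $b(u)$ rational. The polynomials $g_2$ and $g_3$ are coprime, because $\Delta$ has simple zeros, so $b$ is a polynomial. Since $\deg\delta g_2\le2<\deg g_3$, we get $b=0$.

The map from ${\cal W}_n$ to the $u_i$ is thus a local embedding. By part II it has a local section, given by the physical couplings, and so it is a local isomorphism near their image.

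\end{document}
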